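\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vp}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title[A Welch bound for multi-fold packings]{A Welch bound for multi-fold packings and frames with few saturated measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A frame of unit vectors has at most $L$ saturated coefficients at every point of the unit ball exactly when its lines are the centers of an $L$-fold packing in projective space. For $L=1$, the Welch bound shows that equiangular tight frames are optimal. We extend this theorem to every fixed $L$. If the redundancy $m/n$ exceeds a constant depending only on $L$, then any $m$ lines in $\R^n$ include $L+1$ in a closed ball of radius $\vp$, where $\cos^2\vp=(1+L\mu)/(L+1)$ and $\mu$ is the Welch bound. The radius can be decreased unless the lines come from an equiangular tight frame. For every $L$, this solves four multi-packing problems of Alharbi, Freeman, Ghoreishi, Johnson, and Randrianarivony exactly at infinitely many parameters. It also shows that real equiangular tight frames of large redundancy are the only minimizers of the restricted isometry constant of any fixed order $s\geq 3$, and of the worst-case error from $s$ erasures. The bound is false without an assumption on the redundancy.
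\end{abstract}

\maketitle

\section{Introduction}

A sensor with a limited range reports its largest value whenever the input is too large. If a signal is measured by many sensors and only a few of them saturate, then the other readings still determine it. The designer of such a system therefore faces a geometric question. How should the sensors be arranged so that, with the smallest possible range, no signal of bounded energy saturates more than a prescribed number of them?

Let $(x_j)_{j=1}^m$ be unit vectors in $\R^n$, and let $1\leq L<m$. We denote by $\lambda_L$ the least $\lambda\geq0$ such that every $x$ in the unit ball $B_{\R^n}$ satisfies $|\langle x,x_j\rangle|>\lambda$ for at most $L$ values of $j$. Alharbi, Freeman, Ghoreishi, Johnson, and Randrianarivony \cite{AFGJR25} developed a frame theory for recovery from saturated measurements. They observed that minimizing $\lambda_L$ is an $L$-fold packing problem in real projective space. They asked for the optimal value of each of its four parameters (radius, multiplicity, dimension, and number of balls) in terms of the other three.

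For $L=1$ there is a classical answer. When $m>n$, Welch \cite{W74} proved that
\begin{equation}\label{E:mu}
\max_{i\neq j}|\langle x_i,x_j\rangle|\geq \mu:=\sqrt{\frac{m-n}{n(m-1)}}.
\end{equation}
Equality holds exactly when $(x_j)_{j=1}^m$ is an {\em equiangular tight frame} \cite{SH03}. This means that $|\langle x_i,x_j\rangle|$ is the same for all $i\neq j$, and that $\sum_j\langle x,x_j\rangle x_j=\frac mn x$ for all $x\in\R^n$. In terms of saturation, \eqref{E:mu} reads $\lambda_1^2\geq(1+\mu)/2$.

Our main result, Theorem \ref{T:main}, is that for each $L\geq2$ there is a constant $R$ such that
\begin{equation}\label{E:intro}
\lambda_L^2\geq\frac{1+L\mu}{L+1}\hspace{1cm}\textrm{whenever }m\geq Rn,
\end{equation}
with equality exactly for equiangular tight frames. There is no error term in \eqref{E:intro}, and the vectors are not assumed to form a tight frame. The usual proof of \eqref{E:mu} bounds an average of squared inner products. For \eqref{E:intro} we must instead find $L+1$ vectors whose inner products are large on average {\em with their signs taken into account}. Some assumption is needed for this, as \eqref{E:intro} fails at small redundancy.

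In Section \ref{S:Pack} we state the theorem, with a remainder that measures the distance from equiangularity, and we relate $\lambda_L$ to Gram matrices. The proof occupies the next two sections. In Section \ref{S:Approx} we show that a counterexample would be nearly equiangular, with a pattern of signs that looks random. In Section \ref{S:Rigid} we show that every deviation from equiangularity then increases $\lambda_L$ to first order, however small or localized it is. In Section \ref{S:Opt} we obtain exact optimizers for multi-fold packings, restricted isometry constants, and erasures. In Section \ref{S:Min} we show that $R$ must grow at least exponentially with $L$. We do not compute a value for $R$. Our theorem also does not cover the case $L=m-n$, which governs the critical saturation level in \cite{AFGJR25}.

Multi-fold packings of Euclidean space and of the sphere have been studied since Blachman and Few \cite{BF63}; see \cite{ABP19,ZV22} for bounds in the language of list decoding. To our knowledge, no sharp analogue of \eqref{E:mu} for $L$-fold packings of projective space was known for any $L\geq2$. The Welch bound has been extended in other directions, for instance to condition numbers of submatrices \cite{SB11}, and to sums of absolute values along a row of the Gram matrix \cite[Chapter 5]{FR13}. Neither quantity bounds $\lambda_L$ from below in the way that \eqref{E:intro} requires.

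\section{Multi-fold packings}\label{S:Pack}

We give the projective space $P^{n-1}$ the metric $d([x],[y])=\cos^{-1}|\langle x,y\rangle|$, where $x$ and $y$ are unit vectors. A family of open balls is an {\em $L$-fold packing} if no point lies in more than $L$ of them. For $0<\vp\leq\pi/2$, the open balls of radius $\vp$ centered at $([x_j])_{j=1}^m$ form an $L$-fold packing if and only if $\cos\vp\geq\lambda_L$.

Let $Sx=\sum_j\langle x,x_j\rangle x_j$ be the frame operator, and write $S=\frac mn(I+T)$. We have that $\tr T=0$, and computing $\tr S^2$ in two ways gives
\begin{equation}\label{E:Wid}
\sum_{a\neq b}\big(\langle x_a,x_b\rangle^2-\mu^2\big)=\frac{m^2}{n^2}\tr T^2.
\end{equation}
This identity proves \eqref{E:mu}. It also shows that the vectors form an equiangular tight frame if and only if $|\langle x_a,x_b\rangle|=\mu$ for all $a\neq b$.

\begin{thm}\label{T:main}
For each $L\geq2$ there exist $R\geq 2L+2$ and $c>0$ with the following property. If $n\geq2$, $m\geq Rn$, and $(x_j)_{j=1}^m$ are unit vectors in $\R^n$, then
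\begin{equation}\label{E:main}
(L+1)\lambda_L^2\;\geq\;1+L\mu+\frac{c}{m^2}\sum_{a\neq b}\Big||\langle x_a,x_b\rangle|-\mu\Big|.
\end{equation}
Furthermore, $(L+1)\lambda_L^2=1+L\mu$ if and only if $(x_j)_{j=1}^m$ is an equiangular tight frame.
\end{thm}

Throughout the paper we write
$$s=L+1,\hspace{1cm}K=\binom s2,\hspace{1cm}H=s^2,$$
and we take $\sign(0)=1$. A {\em signed list} consists of distinct indices $a_1,\dots,a_s$ together with signs $\xi_1,\dots,\xi_s\in\{\pm1\}$. Its Gram matrix is $G=(\xi_i\xi_j\langle x_{a_i},x_{a_j}\rangle)_{i,j=1}^s$. We denote the set of probability vectors in $\R^s$ by $\Omega$, and the all-ones vector by $\one$. The first lemma is the standard comparison between the radius of a list and its weighted mean radii, as used in \cite{ABP19}.

\begin{lem}\label{L:gram}
Every signed list satisfies $\lambda_L^2\geq\min_{\omega\in\Omega}\langle G\omega,\omega\rangle$. Some signed list satisfies $\lambda_L^2\leq s^{-2}\langle G\one,\one\rangle$.
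\end{lem}
\begin{proof}
Let $p$ be the point of least norm in the convex hull of $(\xi_ix_{a_i})_{i=1}^s$. The minimum in the statement is $\|p\|^2$, and $\langle p,\xi_ix_{a_i}\rangle\geq\|p\|^2$ for every $i$. If $p\neq0$, then $s$ coefficients of $p/\|p\|$ have magnitude at least $\|p\|$. This proves the first claim.

By compactness, there are $x\in B_{\R^n}$ and a signed list with $\langle x,\xi_ix_{a_i}\rangle\geq\lambda_L$ for every $i$. Summing gives $s\lambda_L\leq\|\sum_i\xi_ix_{a_i}\|$, which is the second claim.
\end{proof}

In particular, an equiangular tight frame satisfies $s\lambda_L^2\leq1+L\mu$. Hence the last sentence of Theorem \ref{T:main} follows from \eqref{E:main}. We next linearize the lower bound in Lemma \ref{L:gram}.

\begin{lem}\label{L:lin}
Given a signed list, write $G_{ij}=\mu(1+d_{ij})$ for $i\neq j$. If $\mu\leq1/4$ and $\mu|d_{ij}|\leq1/(4s)$ for all $i\neq j$, then
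$$s\lambda_L^2\geq1+L\mu+\frac{2\mu}{s}\sum_{i<j}\big(d_{ij}-2s\mu\, d_{ij}^2\big).$$
\end{lem}
\begin{proof}
Let $D=(d_{ij})$, with zero diagonal. Then $G=(1-\mu)I+\mu\one\one^*+\mu D$ and $\mu\|D\|\leq1/4$. Write $\omega\in\Omega$ as $s^{-1}\one+v$ with $v\perp\one$. We have that
\begin{align*}
\langle G\omega,\omega\rangle&\geq\frac{1+L\mu}{s}+\frac{\mu}{s^2}\langle D\one,\one\rangle+\frac12\|v\|^2-\frac{2\mu}{s}\|v\|\|D\one\|\\
&\geq\frac{1+L\mu}{s}+\frac{2\mu}{s^2}\sum_{i<j}d_{ij}-\frac{2\mu^2}{s^2}\|D\one\|^2.
\end{align*}
As $\|D\one\|^2\leq2s\sum_{i<j}d_{ij}^2$, the result follows from Lemma \ref{L:gram}.
\end{proof}

\section{Approximate structure of optimal packings}\label{S:Approx}

We follow the stability method of extremal graph theory \cite{S68}, in which one first finds the approximate structure of an extremal object and then removes the error. Fix $L\geq2$, and suppose that \eqref{E:main} fails for every choice of $R$ and $c$. Given a family of unit vectors, we put
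$$w_{ab}=\mu^{-1}\langle x_a,x_b\rangle\ \textrm{ for }a\neq b,\hspace{.8cm}w_{aa}=0,\hspace{.8cm}\tau=\frac1{m^2}\sum_{a\neq b}\big||w_{ab}|-1\big|.$$
Our supposition provides a sequence of families, and positive numbers $\kappa\to0$, such that
\begin{equation}\label{E:contra}
m/n\to\infty\hspace{1cm}\textrm{and}\hspace{1cm}s\lambda_L^2<1+L\mu+\kappa\mu\tau.
\end{equation}
We keep this sequence until we reach a contradiction at the end of Section \ref{S:Rigid}. All limits are taken along it, and all assertions concern sufficiently late terms. A term $o(1)$ may depend on $L$ and on other fixed constants. It is always uniform in the indices, signs, sets, and test functions involved.

Note that $\mu\tau\leq1$. If $n$ were constant along a subsequence, then the pigeonhole principle would give $\lambda_L\to1$. This contradicts \eqref{E:contra}, since $\mu\leq2^{-1/2}$. Thus,
\begin{equation}\label{E:basic}
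n\to\infty,\hspace{1cm}n\mu^2\to1,\hspace{1cm}s\lambda_L^2\leq1+o(1).
\end{equation}

\begin{prop}\label{P:bdd}
We have that $|w_{ab}|\leq H$ for all $a,b$. Every signed list satisfies
\begin{equation}\label{E:fine}
\sum_{i<j}\big(d_{ij}-2s\mu\,d_{ij}^2\big)<\frac{s\kappa\tau}{2},\hspace{1cm}\textrm{where }d_{ij}=\xi_i\xi_jw_{a_ia_j}-1,
\end{equation}
and consequently
\begin{equation}\label{E:coarse}
\sum_{i<j}\big(\xi_i\xi_jw_{a_ia_j}-1\big)\leq o(1).
\end{equation}
\end{prop}
\begin{proof}
We first show that $\max_{a\neq b}|\langle x_a,x_b\rangle|\to0$. If not, then after passing to a subsequence and changing a sign, there are $a\neq b$ with $\langle x_a,x_b\rangle\geq h$ for a fixed $h>0$. The minimum of $\|\omega\|^2+2h\omega_1\omega_2$ on $\Omega$ is strictly greater than $1/s$. Fix $0<\vp\leq1/8$ so that this minimum is at least $1/s+2\vp$, and fix an integer $N>\max(2s,1+\vp^{-3})$.

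By Ramsey's theorem there is a set $V$ of $N$ indices, not containing $a$ or $b$, whose pairwise inner products are all less than $-\vp^3$, all greater than $\vp^3$, or all in $[-\vp^3,\vp^3]$. The first case gives $\|\sum_{j\in V}x_j\|^2<0$. In the second case, Lemma \ref{L:gram} gives $s\lambda_L^2\geq1+L\vp^3$, which contradicts \eqref{E:basic}.

In the third case, the Gram matrix of $(x_j)_{j\in V}$ has norm at most $1+N\vp^3\leq2N\vp^3$. Hence $\sum_{j\in V}\langle x_a,x_j\rangle^2\leq2N\vp^3$, and at most $2N\vp$ indices $j\in V$ have $|\langle x_a,x_j\rangle|>\vp$. The same holds for $b$. At least $N/2$ indices remain, and we form a list from $a$, $b$, and $s-2$ of them. It satisfies
$$\langle G\omega,\omega\rangle\geq\|\omega\|^2+2h\omega_1\omega_2-\vp\geq1/s+\vp\hspace{1cm}\textrm{for all }\omega\in\Omega.$$
This again contradicts \eqref{E:basic}.

Lemma \ref{L:lin} now applies to every signed list, and with \eqref{E:contra} it gives \eqref{E:fine}. Let $W=\max|w_{ab}|$, so that $\mu W\to0$ and $\tau\leq W+1$. Take a list with $\xi_1\xi_2w_{a_1a_2}=W$. By averaging over $\xi_3,\dots,\xi_s$, we may choose these signs so that $\sum_{i<j}\xi_i\xi_jw_{a_ia_j}\geq W$. Then \eqref{E:fine} gives
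$$W-K\leq2sK\mu(W+1)^2+\tfrac12s\kappa(W+1)=o(1)(W+1).$$
Thus $W\leq K+o(1)\leq H$, and \eqref{E:coarse} follows from \eqref{E:fine}.
\end{proof}

When working on a set $U$ of indices, we use $\E$ for the average over independent uniform elements of $U$. For a function $A$ on $U\times U$, we use the following form of the cut norm of Frieze and Kannan \cite{FK99}:
$$\|A\|_\square=\max\big\{|\E\, A(a,b)f(a)g(b)|\;:\;f,g:U\to[-1,1]\big\}.$$
We will repeatedly apply the counting lemma (see \cite{L12}). If the functions $(A_{ij})_{1\leq i<j\leq r}$ are bounded in magnitude by $C\geq1$, then
\begin{equation}\label{E:count}
\Big|\E\prod_{i<j}A_{ij}(a_i,a_j)\Big|\leq C^{\binom r2}\|A_{kl}\|_\square\hspace{1cm}\textrm{for each }k<l.
\end{equation}
Indeed, once all variables except $a_k$ and $a_l$ are fixed, the product of the other factors has the form $f(a_k)g(a_l)$.

The next lemma is the main step of this section. Its proof weights signed lists in a way that favors large positive inner products. After averaging over the signs, the linear inequality \eqref{E:coarse} becomes a quadratic one, which can be compared with the Welch bound.

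\begin{lem}\label{L:flat}
Let $U$ be sets of indices with $|U|/n\to\infty$, and let $B$ be the average of $w$ on $U\times U$. Suppose that $\|w-B\|_\square\to0$ on $U$. Then $B\to0$, and $\E(|w|-1)^2\to0$ on $U$.
\end{lem}
\begin{proof}
Let $z=w-B$, so that $|z|\leq2H$. We claim that for every fixed $C$,
\begin{equation}\label{E:wW}
\E\,f(a)f(b)(z_{ab}^2-1)\geq-o(1)\hspace{1cm}\textrm{for all }f:U\to[0,C].
\end{equation}
Let $\bar x=\E x_a$, $y_a=x_a-\bar x$, and $r_a=\E_bw_{ab}$. We have that $\langle x_a,\bar x\rangle=\mu r_a+|U|^{-1}$ and
\begin{equation}\label{E:mean}
\|\bar x\|^2=\mu B+|U|^{-1}.
\end{equation}
Hence $\|y_a\|^2=1+o(1)$, and for $a\neq b$,
$$\mu^{-1}\langle y_a,y_b\rangle-z_{ab}=(B-r_a)+(B-r_b)-(\mu|U|)^{-1}.$$
This difference is bounded. Its mean magnitude tends to zero, because $\E|r_a-B|\leq\|z\|_\square$ and $\mu|U|\to\infty$. Applying $\tr Q^2\geq(\tr Q)^2/n$ to the operator $Q=\E f(a)y_ay_a^*$ gives
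$$\E\,f(a)f(b)\langle y_a,y_b\rangle^2\geq\frac{(\E f)^2-o(1)}{n}.$$
The terms with $a=b$ contribute $O(|U|^{-1})=o(\mu^2)$. Dividing by $\mu^2$ and using $n\mu^2\to1$ proves \eqref{E:wW}.

Now let $\alpha=\max(|z|,1/4)$. Choose $a_1,\dots,a_s\in U$ and signs $\xi_1,\dots,\xi_s$ independently and uniformly. In the rest of this proof we abbreviate $z_{a_ia_j}$ to $z_{ij}$, and likewise for $w$ and $\alpha$. The weight
$$\Psi=\prod_{i<j}(\alpha_{ij}+\xi_i\xi_jz_{ij})$$
is nonnegative and bounded. The indices are distinct with probability $1-o(1)$, so \eqref{E:coarse} and symmetry give
$$\E\,(\xi_1\xi_2w_{12}-1)\Psi\leq o(1).$$
Expand all the factors of $\Psi$ other than the one indexed by $\{1,2\}$. By \eqref{E:count}, each term in which we select some $z_{ij}$ has average $o(1)$. The remaining term is the product $\Pi$ of the $\alpha_{ij}$ over all pairs other than $\{1,2\}$. The average of $(\xi_1\xi_2w_{12}-1)(\alpha_{12}+\xi_1\xi_2z_{12})$ over the signs is $z_{12}^2+Bz_{12}-\alpha_{12}$. We also have that $\E z_{12}\Pi=o(1)$ by \eqref{E:count}. Thus,
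$$\E\,(z_{12}^2-\alpha_{12})\Pi\leq o(1).$$
Considering the cases $|z|\geq1/4$ and $|z|<1/4$ shows that
$$z^2-\alpha\geq\tfrac12(z^2-1)+\tfrac14(|z|-1)^2.$$
When $a_3,\dots,a_s$ are fixed, $\Pi$ has the form $f(a_1)f(a_2)$ with $f$ nonnegative and bounded. Hence $\E(z_{12}^2-1)\Pi\geq-o(1)$ by \eqref{E:wW}. As $\Pi\geq4^{-K}$, we conclude that $\E(|z|-1)^2\to0$.

It follows that $\|\sign z\|_\square\to0$, and \eqref{E:count} gives $\E\prod_{i<j}(1+\sign z_{ij})\to1$. Thus, a proportion $2^{-K}+o(1)$ of the $s$-tuples have $z_{ij}\geq0$ for all $i<j$. Among them is a tuple of distinct indices with $z_{ij}=1+o(1)$ for all $i<j$. Applying \eqref{E:coarse} to this tuple, with all signs positive, gives $B\leq o(1)$. On the other hand, \eqref{E:mean} gives $B\geq-o(1)$. Hence $B\to0$, and both conclusions follow.
\end{proof}

We now remove the hypothesis of Lemma \ref{L:flat} by a density increment argument. A related dichotomy between biased subcodes and random-like lists appears for binary codes in \cite{ABP19}.

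\begin{prop}\label{P:approx}
On the full set of indices, $\|w\|_\square\to0$ and $\tau\to0$.
\end{prop}
\begin{proof}
Suppose that $\|w\|_\square$ is bounded away from zero along a subsequence. For $|f|,|g|\leq1$ we have that
$$\E\,w_{ab}f(a)g(b)=\mu^{-1}\big\langle\E f(a)x_a,\E g(b)x_b\big\rangle+o(1).$$
By the Cauchy--Schwarz inequality, the maximum of $\mu^{-1}\|\E f(a)x_a\|^2$ over $|f|\leq1$ is bounded away from zero. By convexity, it is attained at a function with values $\pm1$. We replace each $x_a$ by $f(a)x_a$, which does not affect \eqref{E:contra}. Let $B(V)$ denote the average of $w$ on $V\times V$. By \eqref{E:mean}, we now have that $B(\{1,\dots,m\})\geq\beta$ for a fixed $\beta>0$.

Let $\gamma=2H/\log(m/n)$, and choose a nonempty set $U$ which maximizes $B(U)+\gamma\log(|U|/m)$. Then $B(U)\geq\beta$ and $\gamma\log(m/|U|)\leq H$. The second inequality gives $|U|\geq\sqrt{mn}$, so $|U|/n\to\infty$.

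Partition $U$ into nonempty sets $U_1,U_2$ with relative sizes $p_1,p_2$. Let $\bar x,\bar x_1,\bar x_2$ be the means of the vectors over $U,U_1,U_2$. Maximality gives $B(U_i)\leq B(U)+\gamma\log(1/p_i)$. The identity \eqref{E:mean} holds for every nonempty set, and so
\begin{align*}
p_1p_2\|\bar x_1-\bar x_2\|^2&=p_1\|\bar x_1\|^2+p_2\|\bar x_2\|^2-\|\bar x\|^2\\
&=\mu\big(p_1B(U_1)+p_2B(U_2)-B(U)\big)+|U|^{-1}\\
&\leq\mu\gamma\log2+|U|^{-1}=o(\mu).
\end{align*}
Working on $U$ with $y_a=x_a-\bar x$, we have that $\E\,1_{U_1}(a)y_a=p_1p_2(\bar x_1-\bar x_2)$. Hence $\|\E f(a)y_a\|=o(\sqrt\mu)$ when $f$ is an indicator function. Taking differences and convex combinations extends this to all $|f|\leq1$. Also, $\|\bar x\|=O(\sqrt\mu)$. The identity
$$\mu\big(w_{ab}-B(U)\big)+1_{a=b}-|U|^{-1}=\langle y_a,y_b\rangle+\langle y_a,\bar x\rangle+\langle\bar x,y_b\rangle$$
now shows that $\|w-B(U)\|_\square\to0$ on $U$. Lemma \ref{L:flat} gives $B(U)\to0$, which contradicts $B(U)\geq\beta$.

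Thus $\|w\|_\square\to0$. Lemma \ref{L:flat} then applies to the full set of indices and gives $\tau\to0$.
\end{proof}

\section{Rigidity of equiangular frames}\label{S:Rigid}

Proposition \ref{P:approx} is not yet a contradiction, since $\tau$ may be much smaller than the errors in its proof. In this section every error is measured relative to $\tau$. Unless stated otherwise, averages are over the full set of indices. We put
$$\delta_{ab}=|w_{ab}|-1\ \textrm{ for }a\neq b,\hspace{.7cm}\delta_{aa}=0,\hspace{.7cm}\eta=\delta-2s\mu\delta^2,\hspace{.7cm}\sigma=\sign w.$$
Then $\E|\delta|=\tau$ and $\eta=(1+o(1))\delta$. Proposition \ref{P:approx} gives $\|\sigma\|_\square\to0$, and \eqref{E:Wid} becomes
\begin{equation}\label{E:Wd}
\E(2\delta+\delta^2)=(n\mu)^{-2}\tr T^2\geq0.
\end{equation}
We call distinct indices $a_1,\dots,a_s$ {\em coherent} if there are signs with $\sigma_{a_ia_j}=\xi_i\xi_j$ for all $i<j$. By \eqref{E:fine},
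\begin{equation}\label{E:coh}
\sum_{i<j}\eta_{a_ia_j}<\frac{s\kappa\tau}{2}\hspace{1cm}\textrm{for every coherent tuple.}
\end{equation}
We will prove that \eqref{E:coh} makes the left side of \eqref{E:Wd} negative. We begin by finding coherent tuples in every large set.

\begin{lem}\label{L:ext}
Fix $0<\vp<1$, and let $M_\vp=2^{K+2}K\vp^{-2}$. For every set $V$ of at least $\vp m$ indices and all signs $(\xi_a)_{a\in V}$, there are $s$ distinct indices in $V$ such that each pair $a\neq b$ of them satisfies $\sigma_{ab}=\xi_a\xi_b$ and $|\eta_{ab}|\leq M_\vp\tau$.
\end{lem}
\begin{proof}
On $V$, the function $\xi_a\xi_b\sigma_{ab}$ has cut norm at most $\vp^{-2}\|\sigma\|_\square$. By \eqref{E:count}, a proportion $2^{-K}+o(1)$ of the $s$-tuples in $V$ satisfy the sign condition. As $\E|\eta|\leq2\tau$, the proportion containing a pair with $|\eta_{ab}|>M_\vp\tau$ is at most $2K/(M_\vp\vp^2)=2^{-K-1}$. The proportion with a repeated index is $o(1)$.
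\end{proof}

In particular, coherent tuples exist. The strict inequality in \eqref{E:coh} therefore shows that $\tau>0$. We next show that the positive part of $\eta$ cannot concentrate on a small set of pairs.

\begin{lem}\label{L:tail}
There is a constant $C$, depending only on $s$, such that for each fixed $0<\vp<1$ and $M=KM_\vp$,
$$\E(\eta-M\tau)_+\leq(C\vp+o(1))\tau.$$
\end{lem}
\begin{proof}
We first claim that
\begin{equation}\label{E:deg}
\big|\{b:\eta_{ab}>M\tau\}\big|<\vp m\hspace{1cm}\textrm{for every }a.
\end{equation}
Otherwise, apply Lemma \ref{L:ext} to this set with the signs $\xi_b=\sigma_{ab}$. The index $a$, together with $s-1$ of the resulting indices, forms a coherent tuple. Its sum in \eqref{E:coh} is at least $(s-1)M\tau-KM_\vp\tau\geq\tau$, as $s\geq3$. This is a contradiction.

Call a pair $a\neq b$ {\em regular} if $|\langle Tx_a,x_b\rangle|\leq1/4$. The number of ordered pairs $a\neq b$ which are not regular is at most
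$$16\sum_{a,b}\langle Tx_a,x_b\rangle^2=16\tr(T^2S^2)\leq16\|S\|^2\tr T^2.$$
By \eqref{E:Wd}, $\tr T^2=O(n^2\mu^2\tau)$. Viewing $w$ as a matrix and applying \eqref{E:count} to a cycle of length four gives $\|w\|^4\leq\tr w^4=o(m^4)$. Hence $\|S\|=\|I+\mu w\|=o(\mu m)$. As $n\mu^2\to1$, only $o(\tau m^2)$ pairs are not regular.

Let $u_a=\E_j|\eta_{aj}|$. We claim that there is $C_0$, depending only on $s$, such that
\begin{equation}\label{E:pair}
\eta_{ab}\leq C_0(u_a+u_b+\tau)\hspace{1cm}\textrm{for every regular pair.}
\end{equation}
Since $\eta_{ab}\leq H$, we may assume that $u_a+u_b\leq1/(40H)$. By regularity,
$$\big|\E_jw_{aj}w_{bj}\big|=\frac{|\langle Sx_a,x_b\rangle-2\langle x_a,x_b\rangle|}{m\mu^2}\leq\frac14+o(1).$$
For $j\notin\{a,b\}$ we have that $|\sigma_{aj}\sigma_{bj}-w_{aj}w_{bj}|\leq2H(|\eta_{aj}|+|\eta_{bj}|)$. Thus $|\E_j\sigma_{aj}\sigma_{bj}|\leq3/10+o(1)$, and at least $(7/20-o(1))m$ indices $j$ satisfy $\sigma_{aj}\sigma_{bj}=\sigma_{ab}$.

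From these indices we discard $a$, $b$, and every $j$ with $|\eta_{aj}|>10u_a$ or $|\eta_{bj}|>10u_b$. At most $m/5+2$ indices are discarded, so at least $m/10$ remain. Apply Lemma \ref{L:ext} to the remaining set with the signs $\xi_j=\sigma_{aj}$. Taking $\xi_a=1$ and $\xi_b=\sigma_{ab}$ shows that $a$, $b$, and $s-2$ of the resulting indices are coherent. By \eqref{E:coh},
$$\eta_{ab}\leq10s(u_a+u_b)+KM_{1/10}\tau+o(\tau),$$
which proves \eqref{E:pair}.

Finally, we combine the count of pairs which are not regular with \eqref{E:pair}, \eqref{E:deg}, and $\E u_a\leq2\tau$. This gives
\[\E(\eta-M\tau)_+\leq o(\tau)+C_0\,\E\big[(u_a+u_b+\tau)1_{\eta_{ab}>M\tau}\big]\leq(5C_0\vp+o(1))\tau.\qedhere\]
\end{proof}

After truncation, \eqref{E:coh} forces the mean of $\eta$ to be negative by a fixed fraction of its mean magnitude. It will be important that this fraction does not depend on the level of truncation.

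\begin{lem}\label{L:neg}
Fix $M\geq1$, and let $\bar\eta=\max(-KM\tau,\min(\eta,M\tau))$. Then
$$\E\bar\eta\leq-\frac{1}{12K}\E|\bar\eta|+o(\tau).$$
\end{lem}
\begin{proof}
Let $\theta=\E\bar\eta$. Choose $a_1,\dots,a_s$ independently and uniformly, and put
$$X=\sum_{i<j}\bar\eta_{a_ia_j},\hspace{1cm}\chi=\prod_{2\leq i<j\leq s}\big(1+\sigma_{a_1a_i}\sigma_{a_1a_j}\sigma_{a_ia_j}\big).$$
On a coherent tuple we have that $X\leq o(\tau)$. Indeed, if no term has been truncated from below, then this follows from \eqref{E:coh}. Otherwise, $X\leq-KM\tau+(K-1)M\tau<0$. The function $\chi$ is bounded and nonnegative, and on tuples of distinct indices it vanishes unless the tuple is coherent. Since $|X|=O(\tau)$ and repeated indices have probability $o(1)$, we obtain
\begin{equation}\label{E:abs}
\E\chi|X|\leq-\E\chi X+o(\tau).
\end{equation}

Let $\varphi=\varphi(a_1,a_2)$ be any function with $|\varphi|\leq4$. Each nonconstant term in the expansion of $\chi$ is the product of $\sigma_{a_ia_j}$ over the edges of a nonempty graph on $\{1,\dots,s\}$ with all degrees even. Such a graph has at least three edges. After we multiply by $\varphi$ and by one summand of $X$, some edge still carries only the factor $\sigma$. As $\bar\eta/\tau$ is bounded, \eqref{E:count} gives
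$$\E\chi X\varphi=\E X\varphi+o(\tau).$$
In particular, $\E\chi X=K\theta+o(\tau)$. Combining these facts with \eqref{E:abs} yields
\begin{equation}\label{E:test}
|\E X\varphi|\leq-4K\theta+o(\tau).
\end{equation}

We now use the Hoeffding decomposition $\bar\eta_{ab}=\theta+p(a)+p(b)+q(a,b)$. Here $p(a)=\E_b\bar\eta_{ab}-\theta$ has mean zero, and $q$ has mean zero in each variable. We test \eqref{E:test} against three functions.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\varphi=1$, then $\E X\varphi=K\theta$.
\item If $\varphi=\sign p(a_1)-\E\sign p$, then $\E X\varphi=(s-1)\E|p|$.
\item Let $\varphi$ be obtained from $\sign q$ by subtracting its average in each variable and adding its overall average. Then $|\varphi|\leq4$, and $\varphi$ has mean zero in each variable. Only the summand $\bar\eta_{a_1a_2}$ of $X$ contributes, and $\E X\varphi=\E|q|$.
\end{enumerate}
As $s\geq3$, it follows that $\E|\bar\eta|\leq|\theta|+2\E|p|+\E|q|\leq-12K\theta+o(\tau)$.
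\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $C$ be the constant in Lemma \ref{L:tail}. Fix $0<\vp<1$ with $(H+3)C\vp\leq1/(12K)$, let $M=KM_\vp$, and define $\bar\eta$ as in Lemma \ref{L:neg}. Put $\tau_+=\E(\eta-\bar\eta)_+$ and $\tau_-=\E(\bar\eta-\eta)_+$. Then
$$\E|\bar\eta|+\tau_++\tau_-=\E|\eta|=(1+o(1))\tau\hspace{.6cm}\textrm{and}\hspace{.6cm}\tau_+\leq(C\vp+o(1))\tau.$$
We have the identity
$$2\eta+\eta^2=2\bar\eta+\bar\eta^2+(\eta-\bar\eta)(2+\eta+\bar\eta).$$
Here $\bar\eta^2=O(\tau^2)=o(\tau)$. Since $-1-o(1)\leq\eta\leq H-1$, we also have that $1/2\leq2+\eta+\bar\eta\leq H+2$. By \eqref{E:Wd} and Lemma \ref{L:neg},
\begin{align*}
0\leq\E(2\delta+\delta^2)&=\E(2\eta+\eta^2)+o(\tau)\\
&\leq2\E\bar\eta-\tfrac12\tau_-+(H+2)\tau_++o(\tau)\\
&\leq-\frac{\E|\bar\eta|+\tau_-}{6K}+(H+2)\tau_++o(\tau)\\
&\leq-\frac{\tau}{6K}+(H+3)\tau_++o(\tau)\\
&\leq-\frac{\tau}{12K}+o(\tau).
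\end{align*}
This is impossible, as $\tau>0$. Hence no sequence satisfies \eqref{E:contra}, which proves \eqref{E:main}. The case of equality was deduced from \eqref{E:main} after Lemma \ref{L:gram}.
\end{proof}

\section{Optimal frames}\label{S:Opt}

We write $R_L$ for the constant $R$ in Theorem \ref{T:main}, and we take it to be nondecreasing in $L$.

For every $L$ there are infinitely many real equiangular tight frames with $m\geq R_Ln$. To see this, we use a theorem of Fickus, Mixon, and Tremain \cite{FMT12}. Given a $(2,k,v)$-Steiner system and a real Hadamard matrix of order $r+1$, where $r=(v-1)/(k-1)$, they construct a real equiangular tight frame with $m=v(r+1)$ and $n=vr/k$. Its redundancy exceeds $k$. Fix an odd $k\geq R_L$. By Dirichlet's theorem there are infinitely many primes $r$ with $r\equiv3\pmod 4$ and $r\equiv1\pmod k$, and Paley's construction supplies the Hadamard matrices. The number $v=r(k-1)+1$ satisfies $(k-1)\mid(v-1)$ and $k(k-1)\mid v(v-1)$. By Wilson's theorem \cite{W75}, these conditions imply that the Steiner system exists once $v$ is large.

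For each of these frames, the next result answers all four of the multi-packing problems in \cite[Section 3]{AFGJR25}.

\begin{cor}\label{C:pack}
Let $L\geq2$, $n\geq2$, and $m\geq R_Ln$. Suppose that $\R^n$ has an equiangular tight frame of $m$ vectors, and let $\vp=\cos^{-1}\sqrt{(1+L\mu)/(L+1)}$. The $L$-fold packings of $P^{n-1}$ by $m$ balls of radius $\vp$ are exactly those centered at equiangular tight frames. With the other three parameters held fixed, the following all hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\vp$ is the greatest possible radius.
\item $L$ is the least possible multiplicity.
\item $n$ is the least possible dimension.
\item $m$ is the greatest possible number of balls.
\end{enumerate}
\end{cor}
\begin{proof}
The characterization and (1) restate Theorem \ref{T:main}. The quantity $(1+L\mu)/(L+1)$ is strictly decreasing in $L$. Thus (2) follows from the theorem for $L-1$, or from \eqref{E:mu} if $L=2$. A packing in a lower dimension would give a packing of $P^{n-1}$ whose centers do not span $\R^n$, and this proves (3). Finally, $\mu$ is strictly increasing in $m$, which gives (4).
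\end{proof}

These optimal frames also allow stable recovery at the optimal level $\lambda=\cos\vp$. Let $\phi_\lambda(t)=\max(-\lambda,\min(t,\lambda))$. For $x,y\in B_{\R^n}$, at most $2L$ indices are saturated for $x$ or for $y$. The Gram matrix of the corresponding vectors has norm at most $1+2L\mu$. Discarding these indices gives
$$\sum_{j=1}^m\big|\phi_\lambda(\langle x,x_j\rangle)-\phi_\lambda(\langle y,x_j\rangle)\big|^2\geq\Big(\frac mn-1-2L\mu\Big)\|x-y\|^2.$$

Theorem \ref{T:main} also settles two spectral optimization problems at large redundancy. For a set $J$ of indices, let $G_J$ be the Gram matrix of $(x_j)_{j\in J}$. The {\em restricted isometry constant} of order $s$ is $\max_{|J|=s}\|G_J-I\|$. For a tight frame of unit vectors, the {\em worst-case error from $s$ erasures} is $\frac nm\max_{|J|=s}\|G_J\|$. This is the largest norm of the error operator when $s$ coefficients are replaced by zero.

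Both quantities have been studied for equiangular tight frames. Gershgorin's theorem bounds the restricted isometry constant by $(s-1)\mu$. Bandeira, Fickus, Mixon, and Wong \cite{BFMW13} showed that a real equiangular tight frame attains this value when its strongly regular graph has a large enough clique. Holmes and Paulsen \cite{HP04} and Bodmann and Paulsen \cite{BP05} studied erasures, defining optimality for $s$ erasures by comparison only with frames that are already optimal for $s-1$ erasures. We can now compare with all competitors.

\begin{cor}\label{C:RIP}
Let $s\geq3$, $n\geq2$, and $m\geq R_{s-1}n$, and let $(x_j)_{j=1}^m$ be unit vectors in $\R^n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The restricted isometry constant of order $s$ is at least $(s-1)\mu$.
\item If the vectors form a tight frame, then the worst-case error from $s$ erasures is at least $\frac nm\big(1+(s-1)\mu\big)$.
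\end{enumerate}
In each case, equality holds if and only if $(x_j)_{j=1}^m$ is an equiangular tight frame.
\end{cor}
\begin{proof}
By Lemma \ref{L:gram}, some signed list satisfies $\|G\|\geq s^{-1}\langle G\one,\one\rangle\geq s\lambda_{s-1}^2$. Changing signs does not change the spectrum of $G$. Theorem \ref{T:main} now gives both bounds, with strict inequality unless the vectors form an equiangular tight frame. For such a frame, Gershgorin's theorem gives the reverse inequalities.
\end{proof}

\section{Minimal redundancy for the bound}\label{S:Min}

The Welch bound holds at every redundancy. We close by showing that its multi-fold version does not, even in arbitrarily large dimensions.

\begin{prop}\label{P:fail}
The inequality $(L+1)\lambda_L^2\geq1+L\mu$ fails for some family of $m$ unit vectors in $\R^n$ in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $m=rn$, where $r$ is an integer with $2\leq r\leq(L+1)/2$, and $n$ is any sufficiently large power of $4$.
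\item $n=L^2$ and $m=\lfloor e^{L/400}\rfloor$, where $L$ is sufficiently large.
\end{enumerate}
\end{prop}
\begin{proof}
When $n$ is a power of $4$, there are $n/2+1$ orthonormal bases of $\R^n$ such that vectors from different bases have inner product $\pm n^{-1/2}$ \cite{CCKS97}. Take the union of $r$ of them. In a list of $s$ vectors, at most $(1-1/r)s^2$ ordered pairs come from different bases. Since $s\geq2r$, we have that $\sqrt{1-1/r}<1-1/s$. By Lemma \ref{L:gram},
$$s\lambda_L^2\leq1+\frac{s(1-1/r)}{\sqrt n}<1+L\sqrt{\frac{1-1/r}{n}}<1+L\mu.$$
This proves (a).

For (b), let $g_1,\dots,g_m$ be independent standard Gaussian vectors in $\R^n$, and let $x_j=g_j/\|g_j\|$. For each signed list, $s^{-1/2}\sum_i\xi_ig_{a_i}$ is a standard Gaussian vector. The norm of such a vector has mean between $\sqrt{L^2-1}$ and $L$. It differs from its mean by more than $L/10$ with probability at most $2e^{-L^2/200}$. There are at most $(2m)^s$ signed lists. Hence for large $L$, with positive probability, $\|g_j\|\geq0.89L$ for every $j$ and $\|\sum_i\xi_ig_{a_i}\|\leq1.1L\sqrt s$ for every signed list.

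Choose $x\in B_{\R^n}$ and a signed list with $\langle x,\xi_ix_{a_i}\rangle\geq\lambda_L$ for every $i$. Then $0.89Ls\lambda_L\leq1.1L\sqrt s$, and so $s\lambda_L^2<1.6$. However, $1+L\mu\to2$ as $L\to\infty$.
\end{proof}

By (b), a constant $R_L$ which works in every dimension must grow at least exponentially. In large dimensions, (a) gives only a linear obstruction. This leaves the following questions.

\begin{prob}
Is there an absolute constant $C$ so that \eqref{E:intro} holds whenever $m\geq C^Ln$? Does it hold whenever $m\geq CLn$, provided that $n$ is sufficiently large in terms of $L$?
\end{prob}

\begin{thebibliography}{AFGJR25}

\bibitem[AFGJR25]{AFGJR25} W. Alharbi, D. Freeman, D. Ghoreishi, B. Johnson, and N. L. Randrianarivony, {\em Declipping and the recovery of vectors from saturated measurements}, J. Fourier Anal. Appl. 31 (2025), Paper No. 62.

\bibitem[ABP19]{ABP19} N. Alon, B. Bukh, and Y. Polyanskiy, {\em List-decodable zero-rate codes}, IEEE Trans. Inform. Theory 65 (2019), 1657--1667.

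\bibitem[BFMW13]{BFMW13} A. S. Bandeira, M. Fickus, D. G. Mixon, and P. Wong, {\em The road to deterministic matrices with the restricted isometry property}, J. Fourier Anal. Appl. 19 (2013), 1123--1149.

\bibitem[BF63]{BF63} N. M. Blachman and L. Few, {\em Multiple packing of spherical caps}, Mathematika 10 (1963), 84--88.

\bibitem[BP05]{BP05} B. G. Bodmann and V. I. Paulsen, {\em Frames, graphs and erasures}, Linear Algebra Appl. 404 (2005), 118--146.

\bibitem[CCKS97]{CCKS97} A. R. Calderbank, P. J. Cameron, W. M. Kantor, and J. J. Seidel, {\em $\mathbb{Z}_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets}, Proc. London Math. Soc. 75 (1997), 436--480.

\bibitem[FMT12]{FMT12} M. Fickus, D. G. Mixon, and J. C. Tremain, {\em Steiner equiangular tight frames}, Linear Algebra Appl. 436 (2012), 1014--1027.

\bibitem[FR13]{FR13} S. Foucart and H. Rauhut, {\em A Mathematical Introduction to Compressive Sensing}, Birkh\"auser, 2013.

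\bibitem[FK99]{FK99} A. Frieze and R. Kannan, {\em Quick approximation to matrices and applications}, Combinatorica 19 (1999), 175--220.

\bibitem[HP04]{HP04} R. B. Holmes and V. I. Paulsen, {\em Optimal frames for erasures}, Linear Algebra Appl. 377 (2004), 31--51.

\bibitem[L12]{L12} L. Lov\'asz, {\em Large Networks and Graph Limits}, American Mathematical Society, 2012.

\bibitem[SB11]{SB11} S. Sarvotham and R. G. Baraniuk, {\em Deterministic bounds for restricted isometry of compressed sensing matrices}, arXiv:1103.3316.

\bibitem[S68]{S68} M. Simonovits, {\em A method for solving extremal problems in graph theory, stability problems}, in Theory of Graphs (Tihany, 1966), Academic Press, 1968, 279--319.

\bibitem[SH03]{SH03} T. Strohmer and R. W. Heath, {\em Grassmannian frames with applications to coding and communication}, Appl. Comput. Harmon. Anal. 14 (2003), 257--275.

\bibitem[W74]{W74} L. R. Welch, {\em Lower bounds on the maximum cross correlation of signals}, IEEE Trans. Inform. Theory 20 (1974), 397--399.

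\bibitem[W75]{W75} R. M. Wilson, {\em An existence theory for pairwise balanced designs, III: Proof of the existence conjectures}, J. Combin. Theory Ser. A 18 (1975), 71--79.

\bibitem[ZV22]{ZV22} Y. Zhang and S. Vatedka, {\em Multiple packing: lower and upper bounds}, arXiv:2211.04406.

\end{thebibliography}

\end{document}
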